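\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp threshold for excited eigenvalues of polaron models]{A sharp threshold for the absence of excited eigenvalues in polaron models}
\author{Claude}
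\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that polaron models of Fr\"ohlich type have no excited eigenvalues below the essential spectrum, at any total momentum, if the coupling is weak at short wavelengths and stays below an explicit threshold at long wavelengths. The threshold is sharp. It is reached when the interaction multiplies the mass of the particle by seven.
\end{abstract}


\maketitle

\section{Main Result}

At total momentum $\xi\in\R^d$, $d\geq 1$, a particle interacting with dispersionless phonons is described by the Hamiltonian
\begin{equation}\label{def:ham}
H_\xi=(\xi-P)^2+\Phi(v)+\N
\end{equation}
on the bosonic Fock space $\F$ over $L^2(\R^d)$. Here $\N$ and $P$ are the number and the momentum of the phonons, and $\Phi(v)=a(v)+a^\dagger(v)$, where $a^\dagger(v)=\int v_k a_k^\dagger\,\dd k$ and $a(v)$ is its adjoint. Our only standing assumption is $(1+|\cdot|)^{-1}v\in L^2(\R^d)$. It makes \eqref{def:ham} a closed semibounded form on $\Q=D(|P|)\cap D(\N^{1/2})$ \cite{LY,GW}. The Fr\"ohlich model is the case $d=3$, $v_k=g|k|^{-1}$.

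Let $E_0=\inf_\xi\infspec H_\xi$. For even $v$ the infimum is attained at $\xi=0$ \cite{LGross}. The essential spectrum of $H_\xi$ begins at $E_0+1$ \cite{Moll,LMM}, and an eigenvalue below $E_0+1$ is called \emph{excited} if it is not the first one, counting multiplicity. Seiringer \cite{Seir} proved that $H_0$ has no excited eigenvalues at sufficiently weak coupling. We are interested in how strong the coupling may be. The answer involves the $d\times d$ matrix $\Theta$ and the number $\delta\geq0$ given by
\[
\Theta=\int_{\R^d}\frac{k\otimes k}{(1+k^2)^2}\,|v_k|^2\,\dd k\,,\qquad
\delta^2=\int_{\R^d}\frac{|k|^4}{(1+k^2)^3}\,|v_k|^2\,\dd k\,.
\]
We have $\delta^2\leq\tr\Theta$, and phonons of long wavelength contribute much less to $\delta^2$ than to $\Theta$.

\begin{theorem}\label{thm:main}
\textup{(a)} For every $\theta<3/2$ there is a $\delta_0=\delta_0(d,\theta)>0$ with the following property. If $\Theta\leq\theta$ and $\delta\leq\delta_0$, then for all $\xi\in\R^d$ the spectral subspace of $H_\xi$ for $(-\infty,E_0+1]$ is at most one-dimensional.

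\textup{(b)} For $3/2<\theta\leq\theta'<\infty$ there is a $\delta_0=\delta_0(d,\theta,\theta')>0$ with the following property. If $v$ is even, $\theta\leq\Theta\leq\theta'$ and $\delta\leq\delta_0$, then the spectrum of $H_0$ below $E_0+1$ consists of at least two and at most $d^2+1$ eigenvalues.
\end{theorem}

The constant $3/2$ is thus optimal, and the couplings covered by (a) are not small. The proof shows that, as $\delta\to0$, the energy--momentum relation near its minimum approaches $\xi\cdot(1+4\Theta)^{-1}\xi$. For isotropic interactions, excited eigenvalues therefore appear when the mass has grown by the factor $1+4\cdot\frac32=7$. In particular, we obtain the exact critical coupling for a heavy particle.

\begin{corollary}\label{cor:heavy}
Let $w\in L^2(\R^d)$ be even, with $\int k\otimes k\,|w_k|^2\dd k$ equal to the identity matrix. Let $g_c(M)$ be the infimum of those $g\geq0$ for which
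\[
M^{-1}(\xi-P)^2+g\sqrt M\,\Phi(w)+\N
\]
has an excited eigenvalue for some $\xi$. Then $\lim_{M\to\infty}g_c(M)=\sqrt{3/2}$. For every fixed $g>\sqrt{3/2}$ there is an excited eigenvalue at $\xi=0$ once $M$ is large.
\end{corollary}

Indeed, a dilation turns this operator into \eqref{def:ham} with $v_k=gM^{1/2+d/4}w_{\sqrt Mk}$. Then $\Theta\leq g^2$, and by dominated convergence $\Theta\to g^2$ and $\delta/g\to0$. At the other end of the range, part (a) contains the weak coupling regime, without any symmetry assumption on $v$.

\begin{corollary}\label{cor:weak}
There is a $c_d>0$ such that no $H_\xi$ has an excited eigenvalue if $\int k^2(1+k^2)^{-2}|v_k|^2\dd k\leq c_d$.
\end{corollary}

The theorem of \cite{Seir} concerns $\xi=0$ and even $v$, and requires $\sup_k\|(1+|\cdot-k|)^{-1}v\|$ to be small. This implies the hypothesis of Corollary~\ref{cor:weak}. In the setting of Corollary~\ref{cor:heavy} it restricts $g$ to be of order $M^{-1/2}$. Earlier weak coupling results are due to Minlos \cite{Minl} and Dahlb{\ae}k \cite{Dahl}. For the three-dimensional Fr\"ohlich model, Mitrouskas \cite{Mitr} recently excluded excited eigenvalues for $0<|\xi|\leq1/4$ at weak coupling; together with \cite{Dahl,Seir} this settles all momenta for that model. Excited eigenvalues do exist at strong coupling \cite{MS}, and have been found numerically at intermediate coupling in one dimension \cite{Tayl}. A binding threshold for the Holstein model was computed in \cite{BTB} by formal expansion in the hopping. We are not aware of an earlier rigorous determination of such a threshold.

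One may ask whether $\Theta<3/2$ alone rules out excited eigenvalues. It does not, because of a different binding mechanism at short wavelengths.

\begin{proposition}\label{prop:uv}
For every $\lambda>3/8$ and $R>0$ there is an even $v\in L^2(\R^d)$, supported in $\{|k|\geq R\}$, such that $\tr\Theta\leq\lambda$ and $H_0$ has an excited eigenvalue.
\end{proposition}

By Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:uv}, the weight $k^2(1+k^2)^{-2}$ in Corollary~\ref{cor:weak} cannot be replaced by one of smaller order, either as $k\to0$ or as $|k|\to\infty$. Our proof uses a compactness argument and gives no value for $\delta_0$. It does not decide the borderline case $\Theta=3/2$. Nor does it locate the critical coupling of the Fr\"ohlich model itself, for which $\delta^2$ is a fixed multiple of $\tr\Theta$.

As in \cite{Dahl,Seir,Mitr}, we use pull-through formulas to reduce the problem to a quadratic form on one-phonon wave functions. The difference is that we add the phonon to the interacting ground state, after a Gross transformation \cite{EGross}. This leads to an exact identity (Lemma~\ref{lem:main}), which resembles the Kramers--Heisenberg formula and can be evaluated in the dipole approximation.

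\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We write $K[\psi,\phi]$ for the form of a semibounded operator $K$, and $K[\psi]=K[\psi,\psi]$. For vector-valued functions, $a(\cdot)$ and $\Phi(\cdot)$ are taken componentwise, and squares and squared norms are summed over the components. By changing the phases of the $a_k$ we can assume $v\geq0$.

Set $\beta_k=v_k/(1+k^2)$ and $\eta_k=k\beta_k$, so that $\Theta_{ij}=\langle\eta_i,\eta_j\rangle$. The Weyl operator $W$ with $W^*a_kW=a_k-\beta_k$ maps $\Q$ onto itself, and $W^*PW=P-\Phi(\eta)+\xi_0$ with $\xi_0=\int k\beta_k^2\,\dd k$. Since $v-\beta=k\cdot\eta$, the operator $W^*H_{\xi+\xi_0}W$ agrees, up to a constant independent of $\xi$, with
\begin{align}
K_\xi&=\N+(\xi-P+\Phi(\eta))^2+\Phi(k\cdot\eta)\label{K1}\\
&=\N+(\xi-P)^2+2a^\dagger(\eta)\cdot(\xi-P)+2(\xi-P)\cdot a(\eta)+\Phi(\eta)^2\,.\label{K2}
\end{align}
This is a direct computation for compactly supported $v$, and \eqref{K2} extends to all $v$ by continuity, as a form on $\Q$ (compare \cite{GW}). From now on we work with $K_\xi$, and $E_0$ refers to this operator.

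If either part of the theorem fails, there is a sequence of counterexamples $v^{(n)}$ with bounded $\Theta$ and $\delta\to0$. It thus suffices to establish the conclusion for large $n$ along a subsequence. We suppress the index $n$. The symbol $o(1)$ refers to $n\to\infty$, and $c,C$ denote positive constants that may depend on the sequence. Both are uniform in the vectors that occur.

After a rotation we can assume $\Theta\to\operatorname{diag}(\theta_1,\dots,\theta_d)$. Put
\[
\omega_j=\sqrt{1+4\theta_j}\,,\qquad I=\{j:\theta_j>0\}\,,\qquad \epsilon=\sqrt\delta+1/n\,.
\]
Then $\|\eta 1_{|k|>\epsilon}\|^2\leq\delta^2(1+\epsilon^{-2})\to0$. The Gram--Schmidt procedure therefore yields real orthonormal functions $u_j$, $j\in I$, supported in $\{|k|\leq\epsilon\}$, such that
\[
\|\eta-\wt\eta\|\to0\,,\qquad \wt\eta_j=\sqrt{\theta_j}\,u_j\ \ (j\in I),\qquad \wt\eta_j=0\ \ (j\notin I).
\]
We call the $u_j$ \emph{oscillator modes}, their orthogonal complement in $L^2(\{|k|\leq\epsilon\})$ \emph{soft}, and the modes with $|k|>\epsilon$ \emph{hard}. Let $P_>$ be the momentum of the hard phonons, and $\N'$ the number of soft and hard phonons. With $\wt\Phi=\Phi(\wt\eta)$, our comparison operator is
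\[
\wt K_\xi=\N+(\xi-P_>+\wt\Phi)^2\,.
\]

It can be diagonalized explicitly. For $j\in I$ let $A_j=a(u_j)$, and define bosonic operators $b_j$ by
\begin{equation}\label{bog}
A_j=\frac{(1+\omega_j)b_j+(1-\omega_j)b_j^\dagger}{2\sqrt{\omega_j}}\,,\qquad\text{so that}\qquad
\wt\Phi_j=\sqrt{\frac{\theta_j}{\omega_j}}\,(b_j+b_j^\dagger)\,.
\end{equation}
With $\wt E=\sum_j(\omega_j-1)/2$ we have, for $s\in\R^d$,
\begin{equation}\label{def:L}
L(s):=\sum_{j\in I}A_j^\dagger A_j+(s+\wt\Phi)^2-\wt E=\E(s)+\sum_{j\in I}\omega_j\,b_j(s)^\dagger b_j(s)\,,
\end{equation}
where $\E(s)=\sum_{j=1}^ds_j^2/\omega_j^2$ and $b_j(s)=b_j+2\sqrt{\theta_j}\,\omega_j^{-3/2}s_j$. Hence
\begin{equation}\label{def:ht}
\wt h_\xi:=\wt K_\xi-\wt E-1=L(\xi-P_>)+\N'-1\,.
\end{equation}
Let $\chi_s$ be the normalized ground state of $L(s)$ without soft or hard phonons, and $\chi=\chi_0$. We choose the phases so that $\langle\chi_s,\chi\rangle>0$.

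The next lemma is proved in Appendix~\ref{app:A}. It uses the norm
\[
\|\psi\|_\xi^2=\|(\xi-P)\psi\|^2+\|(\N+1)^{1/2}\psi\|^2\,.
\]

\begin{lemma}\label{lem:comp}
For large $n$, all $\psi\in\Q$ and $\phi\in D(\wt K_\xi)$, and uniformly in $\xi$,
\begin{gather}
c\|\psi\|_\xi^2\leq(K_\xi+1)[\psi]\leq C\|\psi\|_\xi^2\,,\qquad \|\phi\|_\xi\leq C\|(\wt K_\xi+1)\phi\|\,,\label{coer}\\
\big|K_\xi[\psi,\phi]-\langle\psi,\wt K_\xi\phi\rangle\big|\leq o(1)\|\psi\|_\xi\,\|(\wt K_\xi+1)\phi\|\,.\label{comp}
\end{gather}
Moreover, every eigenvector $\psi$ of $K_\xi$ satisfies $\N^{1/2}\psi\in\Q$.
\end{lemma}

Taking $\psi$ and $\phi$ in the ranges of the two resolvents, we obtain
\begin{equation}\label{res}
\sup\nolimits_\xi\big\|(K_\xi+1)^{-1}-(\wt K_\xi+1)^{-1}\big\|\to0\,.
\end{equation}
By \eqref{def:ht}, $\infspec\wt K_\xi\geq\wt E+\min\{\E(\xi),1\}$, with equality if $\E(\xi)\leq1$. The function $\infspec K_\xi$ is continuous, since it differs from $\xi^2$ by a finite concave function. It therefore attains its minimum $E_0=\wt E+o(1)$ at some $\xi_*=o(1)$. In part (b) we have $\xi_0=0$ and can take $\xi_*=0$, by the result of \cite{LGross} recalled above.

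We now shift the origin and write $K_\xi$ for $K_{\xi+\xi_*}$. As $\xi_*\to0$, Lemma~\ref{lem:comp} and \eqref{res} remain valid. With $p=\xi_*-P+\Phi(\eta)$ we have
\begin{equation}\label{gal}
K_\xi=K_0+2\xi\cdot p+\xi^2\geq E_0\,.
\end{equation}
The ground state $\chi$ of $\wt K_0$ is simple and has a gap of size $1$. By \eqref{res}, $K_0$ has a normalized ground state $\psi_0$ with $\|\psi_0-\chi\|\to0$. From \eqref{comp},
\[
(K_0+1)[\psi_0-\chi]=\langle\psi_0-\chi,(E_0+1)\psi_0-(\wt E+1)\chi\rangle+o(1)\to0\,.
\]
Using \eqref{coer}, the bound $\|P\chi\|\leq\epsilon\|\N\chi\|$, and \eqref{gal} for small $\xi$, we conclude that
\begin{equation}\label{gs}
\|\psi_0-\chi\|_0\to0\,,\qquad\|p\psi_0-\wt\Phi\chi\|\to0\,,\qquad\langle\psi_0,p\psi_0\rangle=0\,.
\end{equation}

We have to study the sign of $h_\xi=K_\xi-E_0-1$. Note that $h_\xi+2\geq1$ for all $\xi$. The central point is the following identity, whose proof is given at the end of this section.

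\begin{lemma}\label{lem:main}
Let $f\in L^2(\R^d)$ have compact support, and put
\[
q=\xi-k\,,\qquad y=qf\in L^2(\R^d;\C^d)\,,\qquad z=\int\eta_kf_k\,\dd k\in\C^d\,.
\]
Define
\begin{align*}
J_+&=\big[a^\dagger(q\cdot y)+2a^\dagger(y)\cdot p+2z\cdot(\xi+p)\big]\psi_0\,,\\
J_-&=\big[-a(q\cdot y)+2a(y)\cdot p-2\langle y,\eta\rangle+2\bar z\cdot p\big]\psi_0\,.
\end{align*}
Then $\varphi_f=a^\dagger(f)\psi_0$ belongs to $D(K_\xi)$, satisfies $h_\xi\varphi_f=J_+$, and
\begin{equation}\label{KH}
h_\xi[\varphi_f]=\|y\|^2+2\|(a(y)+\bar z)\psi_0\|^2-\langle J_-,(h_{-\xi}+2)^{-1}J_-\rangle\,.
\end{equation}
\end{lemma}

\begin{remark}
The norm $\|f\|$ does not appear on the right side of \eqref{KH}. All errors can thus be measured by
\[
\|f\|_*^2=\|y\|^2+|z|^2\,,
\]
which is what allows us to work exactly at the threshold energy. If $f$ is normalized and concentrates at $k=\xi$, then $\|f\|_*\to0$ and the $\varphi_f$ form a Weyl sequence. This confirms that $E_0+1$ lies in the essential spectrum under our assumptions.
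\end{remark}

From now on $\xi=\xi^{(n)}$ is the momentum of the alleged counterexample, with $\xi=0$ in part (b). We can assume $\xi\to\xi_\infty\in\R^d\cup\{\infty\}$. Let $\mathfrak h$ be the space of $L^2$ functions supported in the ball $\{|q|\leq\rho\}$, where $\rho=1$ if $\xi_\infty=0$ and $\rho=\min\{1,|\xi_\infty|/2\}$ otherwise. For large $n$ this ball contains $\{|k|\leq\epsilon\}$ in the first case, and is disjoint from it in the second.

If $\xi_\infty\neq0$, we put $\zeta=\int\beta_kf_k\,\dd k$ for $f\in\mathfrak h$. Then $z=\zeta\xi-\int\beta_ky_k\,\dd k$. On the ball we have $|k|\geq c(1+|\xi|)$, and $\eta$ tends to zero in $L^2$ there. Hence
\begin{equation}\label{zeta}
(1+|\xi|)\,|z-\zeta\xi|\leq o(1)\|y\|\qquad(\xi_\infty\neq0).
\end{equation}
We call $f\in\mathfrak h$ \emph{admissible} if either $\xi_\infty$ is finite, or $\xi_\infty=\infty$ and $\zeta=0$. For admissible $f$ we have $|z\cdot\xi|\leq C\|f\|_*$.

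Let $\mathcal M$ be the space spanned by the vectors $\int f_k\,a_k^\dagger\chi_{\xi-k}\,\dd k$ with hard $f\in\mathfrak h$ and, if $\xi_\infty=0$, also by the $a^\dagger(f)\chi_\xi$ with soft $f$ and the $b_j(\xi)^\dagger\chi_\xi$ with $j\in I$. Set
\[
\cR=(\mathcal M\oplus\C\chi_\xi)^\perp\quad\text{if $\xi_\infty$ is finite}\,,\qquad \cR=\mathcal M^\perp\quad\text{if }\xi_\infty=\infty\,,
\]
and let $\Pi$ be the orthogonal projection onto $\cR$. This space reduces $\wt h_\xi$, and $\wt h_\xi\geq c$ on it. Indeed, by \eqref{def:L} and \eqref{def:ht}, $\wt h_\xi\geq1$ on states with at least two quanta. On the one-quantum states in $\cR$ it is at least $\E(q)$ with $|q|>\rho$, or at least $\E(\xi)$ with $\xi_\infty\neq0$. Finally, $\chi_\xi\in\cR$ only if $\E(\xi)\to\infty$.

By \eqref{res} we have $K_\xi+1\geq[(\wt K_\xi+1)^{-1}+\nu]^{-1}$ for some $\nu=o(1)$, and $\cR$ reduces the right side. Thus $h_\xi[r]\geq c\|r\|^2$ on $\cR\cap\Q$. Combined with \eqref{coer}, this gives
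\begin{equation}\label{gap}
h_\xi[r]\geq c\|r\|_\xi^2\qquad\text{for }r\in\cR\cap\Q\,.
\end{equation}

Every $\psi\in\Q$ has a unique decomposition
\begin{equation}\label{dec}
\psi=\varphi_f+\alpha\chi_\xi+r\,,\qquad f\in\mathfrak h,\quad\alpha\in\C,\quad r\in\cR\cap\Q\,,
\end{equation}
where the middle term is omitted if $\xi_\infty=\infty$. To see this, consider the map $(f,\alpha)\mapsto(1-\Pi)(\varphi_f+\alpha\chi_\xi)$. By \eqref{gs}, replacing $\psi_0$ by $\chi$ changes it by $o(1)$ in norm. After this replacement, and up to another $o(1)$, it multiplies the hard part of $f$ by $\langle\chi_q,\chi\rangle\geq c$, the soft part by $1$, and the component along $u_j$ by $(1+\omega_j)/(2\sqrt{\omega_j})$. It is therefore a bijection onto $\cR^\perp$ for large $n$.

Let $\wt J_\pm$ be obtained from $J_\pm$ by replacing $\psi_0$, $p\psi_0$ and $\langle y,\eta\rangle$ by $\chi$, $\wt\Phi\chi$ and $\langle y,\wt\eta\rangle$, leaving $y$ and $z$ unchanged. For admissible $f$, \eqref{gs} implies
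\begin{equation}\label{JJ}
\|\wt J_\pm\|\leq C\|f\|_*\,,\qquad\|(\N+1)^{-1/2}(J_\pm-\wt J_\pm)\|\leq o(1)\|f\|_*\,.
\end{equation}
We fix a number $t\geq0$, to be chosen below in dependence on $\xi_\infty$, with $t=0$ if $\xi_\infty=\infty$. Put
\[
\gamma=\langle\chi_\xi,\wt J_+\rangle\,,\qquad\psi_f=\varphi_f+t\gamma\chi_\xi-\wt h_\xi^{-1}\Pi\wt J_+
\]
and
\begin{align}
S(f)&=\|y\|^2+2\|(a(y)+\bar z)\chi\|^2-\langle\wt J_-,(\wt h_{-\xi}+2)^{-1}\wt J_-\rangle\nonumber\\
&\quad-\langle\wt J_+,\wt h_\xi^{-1}\Pi\wt J_+\rangle+\big(2t+t^2(\E(\xi)-1)\big)|\gamma|^2\,.\label{def:S}
\end{align}

\begin{lemma}\label{lem:red}
For admissible $f$ and $r\in\cR\cap\Q$,
\begin{align*}
h_\xi[\psi_f]&=S(f)+o(1)\|f\|_*^2\,,\\
h_\xi[\psi_f+r]&\geq S(f)-o(1)\|f\|_*^2+c\|r\|_\xi^2\,.
\end{align*}
\end{lemma}

\begin{proof}
The vectors $w_+=\psi_f-\varphi_f$ and $w_-=(\wt h_{-\xi}+2)^{-1}\wt J_-$ satisfy $\|(\wt K_{\pm\xi}+1)w_\pm\|\leq C\|f\|_*$. By \eqref{comp} and \eqref{JJ},
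\[
\big|(h_{-\xi}+2)[\psi,w_-]-\langle\psi,J_-\rangle\big|\leq o(1)\|\psi\|_{-\xi}\|f\|_*\qquad\text{for all }\psi\in\Q\,.
\]
Since $h_{-\xi}+2\geq1$, \eqref{coer} shows that $(h_{-\xi}+2)[\psi]\geq c\|\psi\|_{-\xi}^2$. Hence $\|(h_{-\xi}+2)^{-1}J_--w_-\|_{-\xi}\leq o(1)\|f\|_*$. Together with \eqref{KH} and \eqref{gs}, this shows that $h_\xi[\varphi_f]$ equals the first line of \eqref{def:S} up to $o(1)\|f\|_*^2$. With the same accuracy,
\[
h_\xi[\psi_f]-h_\xi[\varphi_f]=2\re\langle w_+,J_+\rangle+h_\xi[w_+]
\]
equals $2\re\langle w_+,\wt J_+\rangle+\langle w_+,\wt h_\xi w_+\rangle$, which is the second line of \eqref{def:S}. This proves the first claim. For the second, note that
\[
h_\xi[r,\psi_f]=\langle r,\wt J_++\wt h_\xi w_+\rangle+o(1)\|r\|_\xi\|f\|_*\,.
\]
The inner product vanishes, since $\Pi(\wt J_++\wt h_\xi w_+)=0$. It remains to apply \eqref{gap} and the Cauchy--Schwarz inequality.
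\end{proof}

By \eqref{dec}, the vectors $\psi_f+r$ with admissible $f$ form a subspace of $\Q$ of codimension at most one. Part (a) of the theorem therefore follows if
\begin{equation}\label{goal}
S(f)\geq c\|f\|_*^2\qquad\text{for all admissible $f$, provided that all }\omega_j^2<7\,.
\end{equation}
Indeed, $h_\xi$ is then strictly positive on the nonzero vectors of this subspace.

We first evaluate the contribution of the hard part $f_>$ of $f$. Let $y_>=qf_>$. The component of $\wt J_+$ containing a hard phonon is
\[
J_>=\big[a^\dagger(q\cdot y_>)+2a^\dagger(y_>)\cdot\wt\Phi\big]\chi=\wt h_\xi\,a^\dagger(f_>)\chi\,,
\]
and $\wt h_\xi[a^\dagger(f_>)\chi]=\|y_>\|^2$. The function $y_>$ contributes neither to $a(y)\chi$ nor to $\wt J_-$. Its total contribution to \eqref{def:S} is thus
\begin{align}
S_>&=\|y_>\|^2-\langle J_>,\wt h_\xi^{-1}\Pi J_>\rangle=\wt h_\xi\big[(1-\Pi)a^\dagger(f_>)\chi\big]\nonumber\\
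&=\int_{|k|>\epsilon}\E(q)\,|\langle\chi_q,\chi\rangle|^2|f_k|^2\,\dd k\geq c\|y_>\|^2\,.\label{hard}
\end{align}
For the remaining terms we distinguish three cases.

\smallskip
\emph{Case 1: $\xi_\infty=\infty$.} Here $f=f_>$, and $|z|+|z\cdot\xi|\leq o(1)\|y\|$ by \eqref{zeta}. Hence \eqref{goal} follows from \eqref{hard}.

\smallskip
\emph{Case 2: $0<|\xi_\infty|<\infty$.} Again $f=f_>$. By \eqref{zeta} we may replace $z$ by $\zeta\xi$, and by continuity we may replace $\xi$ by $\xi_\infty$ in $S-S_>$. Both steps cost $o(1)\|f\|_*^2$. Let $x=\xi^2$. Since $L(\pm\xi)\chi=(x\pm2\xi\cdot\wt\Phi)\chi$, we have
\[
\wt J_+-J_>=\zeta\,(L(\xi)+x)\chi\,,\qquad\wt J_-=\bar\zeta\,(x-L(-\xi))\chi\,,
\]
and $\gamma=\zeta(\E(\xi)+x)\langle\chi_\xi,\chi\rangle$. In particular $|\gamma|\geq c|\zeta|$. If $\E(\xi_\infty)\geq1$, we choose $t$ so large that the last term in \eqref{def:S} dominates the other terms in $S-S_>$, which are $O(|\zeta|^2)$ independently of $t$. This gives \eqref{goal}.

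If $\E(\xi_\infty)<1$, we choose $t=(1-\E(\xi_\infty))^{-1}$. The last term in \eqref{def:S} then supplies the contribution of $\chi_\xi$ to the resolvent $(L(\xi)-1)^{-1}$, which was removed by $\Pi$. The operators $L=L(\xi)$ and $L(-\xi)$ have the same spectral measure in $\chi$, with mean $x$. Hence, up to the errors above,
\begin{align*}
S-S_>&=|\zeta|^2\Big\langle\chi,\Big(2x-\frac{(L-x)^2}{L+1}-\frac{(L+x)^2}{L-1}\Big)\chi\Big\rangle\\
&=2(1+x)^2|\zeta|^2\Big\langle\chi,\frac L{1-L^2}\,\chi\Big\rangle\,.
\end{align*}
Now \eqref{goal} is a consequence of the following inequality, proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:poisson}
If all $\omega_j^2\leq7$ and $0<\E(s)<1$, then
\[
\langle\chi,L(s)(1-L(s)^2)^{-1}\chi\rangle>0\,.
\]
\end{lemma}

\emph{Case 3: $\xi_\infty=0$.} We choose $t=1$. For the moment we impose no upper bound on the $\omega_j$. Decompose
\[
y_j=y_{>,j}+y_j'+\sum_{i\in I}\mu_{ij}u_i\,,\qquad y_j'\text{ soft}\,.
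\]
In the terms without hard phonons we may drop $z\cdot\xi$ and $q\cdot(y-y_>)$, and replace $L(\pm\xi)$, $b_j(\xi)$ and $\chi_\xi$ by their values at $\xi=0$. The error is $o(1)\|f\|_*^2$. From \eqref{bog} we then find
\begin{align*}
\wt J_+-J_>&=2\sum_{j\in I}\sqrt{\frac{\theta_j}{\omega_j}}\,\big(a^\dagger(y_j')+z_j\big)b_j^\dagger\chi+\sum_{i,j\in I}x_{ij}^+\,b_i^\dagger b_j^\dagger\chi+\gamma\chi\,,\\
\wt J_-&=2\sum_{j\in I}\sqrt{\frac{\theta_j}{\omega_j}}\,\bar z_j\,b_j^\dagger\chi-\sum_{i,j\in I}\overline{x_{ij}^-}\,b_i^\dagger b_j^\dagger\chi+\bar\gamma\chi\,,
\end{align*}
where
\[
x_{ij}^\pm=\mu_{ij}\sqrt{\theta_j}\,\frac{\omega_i\pm1}{\sqrt{\omega_i\omega_j}}\,,\qquad\gamma=\sum_{j\in I}\mu_{jj}\sqrt{\theta_j}\Big(\frac1{\omega_j}-1\Big)\,.
\]
Moreover,
\[
2\|(a(y)+\bar z)\chi\|^2=2|z|^2+\sum_{i\in I}\sum_{j=1}^d\frac{(\omega_i-1)^2}{2\omega_i}|\mu_{ij}|^2\,.
\]
We insert these expressions into \eqref{def:S}. The projection $\Pi$ removes $\chi$ and the $b_j^\dagger\chi$ from $\wt J_+$. The contribution $-|\gamma|^2$ of $\wt J_-$ cancels against the last term in \eqref{def:S}. Using $4\theta_j=\omega_j^2-1$, we arrive at
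\begin{equation}\label{S0}
S(f)=S_>+\sum_{j=1}^d\Big(\frac{\|y_j'\|^2}{\omega_j^2}+\frac{\omega_j+1}{\omega_j}|z_j|^2\Big)+T(\mu)+o(1)\|f\|_*^2
\end{equation}
with
\[
T(\mu)=\sum_{i\in I}\sum_{j=1}^d\frac{\omega_i^2+1}{2\omega_i}|\mu_{ij}|^2-\sum_{i,j\in I}\sum_\pm\frac{|x_{ij}^\pm+x_{ji}^\pm|^2}{2(\omega_i+\omega_j\mp1)}\,.
\]

The terms with $j\notin I$ are positive. For the others we use that $\eta_k$ is parallel to $k$, which gives
\[
\langle\eta_i,y_j\rangle-\langle\eta_j,y_i\rangle=\xi_jz_i-\xi_iz_j=o(1)\|f\|_*\,.
\]
Since $\langle\eta_i,y_j\rangle=\sqrt{\theta_i}\,\mu_{ij}+o(1)\|y\|$, it follows that $\mu_{ij}=\sqrt{\theta_j}\,\tau_{ij}+o(1)\|f\|_*$ for $i,j\in I$, with a symmetric matrix $\tau$. Ignore this error and write $a=\omega_i$, $b=\omega_j$. Then
\[
x_{ij}^\pm+x_{ji}^\pm=\tau_{ij}\,\frac{(a\pm1)(b\pm1)(a+b\mp2)}{4\sqrt{ab}}\,.
\]
After symmetrization in $i$ and $j$, the $(i,j)$ term of $T$ equals $|\tau_{ij}|^2/(32ab)$ times
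\[
2b(a^2+1)(b^2-1)+2a(b^2+1)(a^2-1)-\sum_\pm\frac{(a\pm1)^2(b\pm1)^2(a+b\mp2)^2}{a+b\mp1}\,.
\]
With $\sigma=a+b$ and $\kappa=ab+1$, the first two terms add up to $2\sigma(\kappa^2+\sigma^2-6\kappa+4)$, while the sum equals
\[
2\sigma(\kappa^2+\sigma^2-6\kappa)+\frac{2\sigma(\kappa^2+\sigma^2+2\kappa)}{\sigma^2-1}\,.
\]
The $(i,j)$ term of $T$ is therefore
\begin{equation}\label{seven}
\frac{(a+b)\big[3(a-b)^2+(ab-1)(7-ab)\big]}{16ab\,\big((a+b)^2-1\big)}\,|\tau_{ij}|^2\,.
\end{equation}
The coefficient is strictly positive for $1<a,b<\sqrt7$. Together with \eqref{hard} and \eqref{S0}, this proves \eqref{goal}, and hence part (a).

\smallskip
We turn to part (b). Here $\xi=0$ and all $\omega_j^2>7$. By \eqref{S0}, $S(f)\geq c\|f\|_*^2$ if $\mu=0$. Thus $h_0\geq0$ on a subspace of codimension at most $d^2+1$, which gives the upper bound on the number of eigenvalues.

For the lower bound take $f=\beta1_{|k|\leq\epsilon}$. Then $z=0$ because $v$ is even, and $y=-\eta1_{|k|\leq\epsilon}=-\wt\eta+o(1)$. Hence $\|f\|_*\leq C$ and $\tau_{ij}=-\delta_{ij}$, up to $o(1)$. Lemma~\ref{lem:red}, \eqref{S0} and \eqref{seven} yield
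\[
h_0[\psi_f]=\sum_{j=1}^d\frac{\theta_j\,(7-\omega_j^2)}{2\omega_j(4\omega_j^2-1)}+o(1)\leq-c\,.
\]
Since $h_0\psi_0=-\psi_0$, we have $\langle\psi_0,\varphi_f\rangle=-\langle\psi_0,J_+\rangle=-\gamma+o(1)$. As $\chi\perp\cR$ and $t=1$, it follows that $\langle\psi_0,\psi_f\rangle=o(1)$. The vector $\psi=\psi_f-\langle\psi_0,\psi_f\rangle\psi_0$ is orthogonal to $\psi_0$ and satisfies
\[
h_0[\psi]=h_0[\psi_f]+|\langle\psi_0,\psi_f\rangle|^2<0
\]
for large $n$. This produces a second eigenvalue below $E_0+1$. The proof of Theorem~\ref{thm:main} is now complete except for Lemma~\ref{lem:main} and the technical bounds.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We compute on vectors with finitely many phonons and compact momentum support. The resulting form identities extend to $\psi_0$ because $\N^{1/2}\psi_0\in\Q$. This also ensures that $J_\pm\in\F$, and that $a(f)\psi_0$ and $a^\dagger(f)\psi_0$ lie in $\Q$.

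From \eqref{K2} and the canonical commutation relations,
\[
K_sa_k^\dagger=a_k^\dagger(K_{s-k}+1)+2\eta_k\cdot(s+p)\,.
\]
We replace $s$ by $s+\xi$, use $K_{s+q}=K_s+2q\cdot(s+p)+q^2$, and integrate against $f$. With $B=a^\dagger(f)$, this gives
\begin{gather}
K_{s+\xi}B=B(K_s+1)+C_s\,,\label{pull}\\
C_s=a^\dagger(q\cdot y)+2a^\dagger(y)\cdot(s+p)+2z\cdot(s+\xi+p)\,.\nonumber
\end{gather}
For $s=0$ we obtain $h_\xi B\psi_0=C_0\psi_0=J_+$. The adjoint of \eqref{pull} for $s=-\xi$ yields
\begin{equation}\label{cross}
(h_{-\xi}+2)B^*\psi_0=-C_{-\xi}^*\psi_0\,.
\end{equation}
Next, we have the relation
\begin{equation}\label{ap}
a_kp-(p-\xi)a_k=q\,a_k+\eta_k\,.
\end{equation}
Integrating it against $\bar y$ shows that $C_{-\xi}^*\psi_0=J_-$. Integrating it against $\bar f$ gives $B^*p-(p-\xi)B^*=a(y)+\bar z$, and consequently
\[
B^*C_0-C_{-\xi}B^*=\|y\|^2+2\langle f,y\rangle\cdot p+2\big(a^\dagger(y)+z\big)\cdot\big(a(y)+\bar z\big)\,.
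\]
We take the expectation value in $\psi_0$. The term containing $p$ vanishes by \eqref{gs}. On the left side, the first term is $h_\xi[\varphi_f]$. By \eqref{cross}, the second one is
\[
-\langle J_-,B^*\psi_0\rangle=\langle J_-,(h_{-\xi}+2)^{-1}J_-\rangle\,.
\]
This proves \eqref{KH}.
\end{proof}

\appendix
\section{Technical bounds}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Replacing $\eta$ by $\wt\eta$ in \eqref{K2} changes $K_\xi[\psi,\phi]$ by $o(1)\|\psi\|_\xi\|\phi\|_\xi$. The equality of \eqref{K1} and \eqref{K2} also holds for $\wt\eta$, and $\|k\cdot\wt\eta\|\leq C\epsilon$. With $D=\xi-P+\wt\Phi$ we therefore have
\begin{equation}\label{appform}
K_\xi[\psi,\phi]=\N[\psi,\phi]+\langle D\psi,D\phi\rangle+o(1)\|\psi\|_\xi\|\phi\|_\xi\,.
\end{equation}
Since $\|\wt\Phi\psi\|\leq C\|(\N+1)^{1/2}\psi\|$, this implies the first bound in \eqref{coer}.

Let $\wt D=\xi-P_>+\wt\Phi$ and $P_<=P-P_>$. The operator $P_<$ commutes with $\N$, and $|P_<|\leq\epsilon\N$. For fixed $s=\xi-P_>$, the operators $A_j$ and $\wt D_j$ are linear combinations of $b_j(s)$, $b_j(s)^\dagger$ and $s_j$, with coefficients independent of $n$ and $s$. By \eqref{def:L}, the product of any two such operators or their adjoints is bounded relative to $L(s)+1$, uniformly in $s$. Hence
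\[
\|\N\phi\|+\|(\N+1)^{1/2}\wt D\phi\|\leq C\|(\wt K_\xi+1)\phi\|\,,
\]
which gives the second bound in \eqref{coer}. Since $D=\wt D-P_<$,
\[
\langle D\psi,D\phi\rangle-\langle\psi,\wt D^2\phi\rangle=-\langle\psi,P_<\cdot\wt D\phi\rangle-\langle D\psi,P_<\phi\rangle\,.
\]
The right side is bounded by $C\epsilon\big(\|\N^{1/2}\psi\|\|\N^{1/2}\wt D\phi\|+\|D\psi\|\|\N\phi\|\big)$. In combination with \eqref{appform} we obtain \eqref{comp}.

Finally, let $K_\xi\psi=E\psi$ and $G=\min\{\N,R\}^{1/2}$. Each term in \eqref{K2} changes the phonon number by at most two, and $G$ is a Lipschitz function of $\N$, uniformly in $R$. Thus
\[
(K_\xi-E)[G\psi]=-\tfrac12\langle\psi,[G,[G,K_\xi]]\psi\rangle\leq C\|\psi\|_\xi^2\,.
\]
By \eqref{coer}, $\|G\psi\|_\xi$ stays bounded as $R\to\infty$. Hence $\N^{1/2}\psi\in\Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Write $E=\E(s)=\sum_jE_j$ with $E_j=s_j^2/\omega_j^2$, and let $\ell_j=\omega_j-1/\omega_j$. The vector $\chi$ is a coherent state for the $b_j(s)$. In this state, $L(s)$ is therefore distributed as $E+\sum_j\omega_jN_j$, with independent Poisson variables $N_j$ of means $E_j\ell_j$. Let
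\[
F(x)=\frac x{x^2-1}=\int_0^\infty e^{-xu}\cosh u\,\dd u\qquad(x>1).
\]
Separating the term in which all $N_j$ vanish, we see that the claim is equivalent to
\[
\int_0^\infty e^{-Eu}\cosh u\,\Big[\exp\Big(\sum\nolimits_jE_j\ell_je^{-\omega_ju}\Big)-1\Big]\dd u<\frac E{1-E^2}\,.
\]
By Jensen's inequality with weights $E_j/E$, it suffices to treat a single frequency $1<\omega\leq\sqrt7$. With $\ell=\omega-1/\omega$, we shall show that
\begin{equation}\label{series}
\sum_{m\geq1}\frac{(E\ell)^m}{m!}F(E+m\omega)\leq E+\frac56E^3\,,
\end{equation}
which is less than $E/(1-E^2)$.

The term with $m=1$ equals
\[
E-\frac{E^2}{2\omega}\Big(\frac{\omega+1}{\omega-1+E}+\frac{\omega-1}{\omega+1+E}\Big)\leq E-\frac{E^2\,(\omega^2+1)}{\omega(\omega+1)(\omega-1+E)}\,,
\]
where we used $(\omega-1)(\omega+1+E)\leq(\omega+1)(\omega-1+E)$. The last fraction decreases in $\omega$, since its logarithmic derivative is less than
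\[
\frac2\omega-\frac1\omega-\frac1{\omega-1+E}<0\,.
\]
Evaluating it at $\omega=\sqrt7$ and putting $\kappa=4/(3\sqrt7)$, we find that the term with $m=1$ is at most
\[
E-\kappa E^2\Big(1-\frac E{\sqrt7-1}\Big)\leq E-\kappa E^2+\frac13E^3\,.
\]

For $m\geq2$ we use $F(E+m\omega)\leq F(m\omega)$. The function
\[
\ell^mF(m\omega)=\ell^{m-1}\,\frac{m(\omega^2-1)}{m^2\omega^2-1}
\]
increases in $\omega$, so we can take $\omega=\sqrt7$ and $\ell=6/\sqrt7$. The term with $m=2$ is then bounded by $\kappa E^2$. The remaining ones add up to at most
\[
E^3F(3\sqrt7)\Big(e^\ell-1-\ell-\frac{\ell^2}2\Big)\leq0.129\cdot3.83\,E^3<\frac12E^3\,.
\]
Adding the three bounds gives \eqref{series}.
\end{proof}

\section{Proof of Proposition~\ref{prop:uv}}

We can assume $\lambda<1/2$, and put $\omega=\sqrt{1-2\lambda}\in(0,1/2)$. Fix $k_0$ with $\Lambda=|k_0|$ large. Let $u_\pm$ be the normalized indicator functions of the balls of radius $\epsilon$ around $\pm k_0$, and take
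\[
v=\Lambda\sqrt{\lambda/2}\,(u_++u_-)\,.
\]
As $\epsilon\to0$, we have $\tr\Theta\to\lambda\Lambda^4(1+\Lambda^2)^{-2}<\lambda$.

Define $P'$ like $P$, but with $k$ replaced by $\pm k_0$ on the two balls, and let $H'=P'^2+\Phi(v)+\N$. Then
\[
|\langle\psi,(H_0-H')\phi\rangle|\leq\epsilon\big(\|P\psi\|\|\N\phi\|+\|\N\psi\|\|P'\phi\|\big)\,.
\]
The operator $\Phi(v)$ is infinitesimally bounded with respect to $\N$, uniformly in $\epsilon$. Hence the difference of the resolvents of $H_0$ and $H'$ tends to zero in norm as $\epsilon\to0$, for fixed $\Lambda$.

The Fock space of the two modes $u_\pm$ can be identified with $L^2(\R^2)$ in such a way that $a(u_+)+a^\dagger(u_-)$ is multiplication by $x_1+ix_2=|x|e^{i\vartheta}$. On this space $H'$ acts as
\[
\tfrac12(-\Delta+|x|^2)-1+(s+ik_0\partial_\vartheta)^2+2\Lambda Q\cos\vartheta+m\,,\qquad Q=\sqrt{\lambda/2}\,|x|\,,
\]
where $m$ and $s$ are the number and the momentum of the remaining phonons. We claim that, for fixed $|x|$,
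\[
(s+ik_0\partial_\vartheta)^2+2\Lambda Q\cos\vartheta\geq-2Q^2=-\lambda|x|^2\,.
\]
By the diamagnetic inequality it suffices to consider $s=0$. In terms of Fourier coefficients $c_l$, the claim then follows by summing
\[
2\Lambda Q|c_lc_{l+1}|\leq Q^2|c_l|^2+\Lambda^2|c_{l+1}|^2\qquad(l\geq0)
\]
and the mirror images of these inequalities. Thus $H'$ is bounded from below by the oscillator $\frac12(-\Delta+\omega^2|x|^2)-1$, and $H'\geq\omega-1$.

The two lowest radial eigenfunctions of this oscillator have the eigenvalues $\omega-1$ and $3\omega-1$. For $\phi$ in their span, take $m=0$ and the trial function $(1-2\Lambda^{-1}Q\cos\vartheta)\phi$. After integration over $\vartheta$, the angular kinetic energy contributes $2Q^2$ and the interaction contributes $-4Q^2$. The norm and the remaining terms change by $O(\Lambda^{-1})$. The second min-max value of $H'$ is therefore at most $3\omega-1+O(\Lambda^{-1})$.

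Since $\omega<1/2$, we have $3\omega-1<(\omega-1)+1$. Choosing first $\Lambda$ large and then $\epsilon$ small, we conclude that the second min-max value of $H_0$ lies below $\infspec H_0+1=E_0+1$. For $v\in L^2(\R^d)$ the spectrum below $E_0+1$ is discrete \cite[Thm.~2.1]{Moll}, so this value is an excited eigenvalue. \qed

\end{document}
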